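\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\cM}{\mathcal M}
\newcommand{\bM}{\overline{\mathcal M}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}
\newcommand{\ep}{\varepsilon}

\newtheorem{dfn}{Definition}[section]
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{prp}[dfn]{Proposition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{rmk}[dfn]{Remark}
\newtheorem{cor}[dfn]{Corollary}

\begin{document}

\title[Structural stability of symmetric gradient flows]{Structural stability of
symmetric gradient flows: density for involutions, moduli for larger groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite groups $G$ for which the Palis--Smale theorem holds
equivariantly. Structurally stable flows are dense among the invariant gradient
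flows of every closed $G$-manifold if and only if $|G|\le 2$. For an effective
action of a group of odd order on a connected manifold, they are dense if and
only if finitely many points have nontrivial isotropy.
\end{abstract}

\maketitle

\section{Introduction}

Let us first recall the stability theory of gradient flows and set up notation.
A function $f$ and a Riemannian metric on a closed manifold $M$ determine the
vector field $X=-\nabla f$. If $f$ is Morse, each critical point $p$ has a stable
manifold $W^s(p)$ and an unstable manifold $W^u(p)$, and the flow is
\emph{Morse--Smale} if all of these meet transversely. Smale \cite{Sm} proved that
this condition is dense. Palis and Smale \cite{P,PS} proved that it makes the
orbit structure insensitive to perturbations. Thus an open and dense set of
gradient flows is structurally stable.

Now let a finite group $G$ act smoothly on $M$. We write $G_p$ for the isotropy
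group of a point, $M^H$ for the fixed set of a subgroup, and call
$\{p\mid G_p\neq 1\}$ the \emph{singular set}.

\begin{dfn}
A {\em pair} consists of a $G$-invariant function and a $G$-invariant metric. We
give the space of pairs the $C^\infty$-topology and denote a pair by its vector
field $X$. An {\em equivalence} of two pairs is an equivariant homeomorphism of
$M$ taking the oriented orbits of one to those of the other. A pair is
{\em stable} if all nearby pairs are equivalent to it.
\end{dfn}

The stable pairs form an open set. The question is whether this set is dense, as
it is for the trivial group.

\begin{rmk}\label{rmk:fail}
The classical argument does not apply, because Morse--Smale pairs are not dense.
Let $F$ be the fixed set of an involution, and let $p,q\in F$ be joined by a
trajectory that is transversely cut out within $F$. If the normal directions are
stable at $p$ and unstable at $q$, this trajectory is not transverse in $M$, and
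no small invariant perturbation removes it. If $F$ has codimension at least $2$,
the space of trajectories from $p$ to $q$ can even have persistent singularities,
where free trajectories branch off from those in $F$.
\end{rmk}

The equivariant form of Smale's program was developed by Field \cite{F1,F3}. Using
the theory of equivariant general position \cite{Bi,F2}, he proved a Kupka--Smale
theorem and the existence of equivariant Morse--Smale systems, in a suitably
weakened sense, on every compact $G$-manifold. To our knowledge the density of
structural stability has been treated only in special situations. Dos Reis
\cite{R} considered surfaces. Labarca and Pacifico \cite{LP} considered flows
tangent to the boundary of a manifold, which is close to the case of a
reflection. More recently, Bao and Lawson \cite{BL} obtained genuine
transversality after a $C^0$-small change of the function, and Bao, Lawson and Liu
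\cite{BLL} showed that clean intersections are generic for a reflection.

We answer the question for every finite group, in three steps. The first is a
density theorem for arbitrary involutions. We describe trajectories near a broken
one by their transition times past the critical points and a system of matching
equations, as Wehrheim \cite{We} does for Morse--Smale flows; see also \cite{BH}.
For an involution the normal part of these equations is pulled back from a finite
dimensional model. We show that for generic eigenvalues this model has a
stratification satisfying Verdier's condition \cite{V}, built from Bruhat cells and
compatible with breaking. This lets us trivialize families of singular trajectory
spaces in a way that respects concatenation.

The second step shows that a rotation of order at least $3$ produces a real
modulus on an open set of pairs. Takens \cite{T} found moduli for gradient flows
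of positive codimension, caused by multiple eigenvalues and nontransverse
connections. Here the symmetry forces a mechanism of that kind in codimension
zero. The third step treats the Klein four-group, which forces no multiple
eigenvalues. Its moduli come from the quadratic terms of the transition maps. They
are detected by a strong contraction followed by a strong expansion, a device
familiar from the ``lips'' of planar bifurcation theory \cite{KS}.

Section~\ref{sec:results} states the results and reduces them to
Theorems~\ref{thm:dense}, \ref{thm:rot} and \ref{thm:klein}.
Section~\ref{sec:charts} provides coordinates for the trajectory spaces.
Section~\ref{sec:model} stratifies the model, and Section~\ref{sec:equiv} proves
Theorem~\ref{thm:dense}. The two kinds of moduli are constructed in
Section~\ref{sec:moduli}.

\section{Density of stable pairs and its failure}\label{sec:results}

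\begin{thm}\label{thm:main}
Let $G$ be a finite group. Stable pairs are dense on every closed connected
$G$-manifold if and only if $|G|\le 2$.
\end{thm}

This follows from three statements about individual actions.

\begin{thm}\label{thm:dense}
Suppose that every nonisolated point of the singular set has isotropy of order
$2$. Then stable pairs are dense.
\end{thm}

Recall that an irreducible real representation has \emph{complex type} if its
character is $\chi+\bar\chi$ for an irreducible complex character
$\chi\neq\bar\chi$.

\begin{thm}\label{thm:rot}
Let $C\subset M$ be an embedded circle whose points all have isotropy $H$, and
which is equal to or disjoint from each of its translates. Suppose that $H$ has
odd index in the stabilizer $K$ of $C$, and that the tangent representation of $H$
along $C$ has an irreducible summand of complex type. Then some nonempty open set
of pairs contains no stable pair. This remains true if equivalences are not
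required to be equivariant.
\end{thm}

For example, Theorem~\ref{thm:rot} applies to a rotation of $S^3$ of order at
least $3$ about a great circle.

\begin{thm}\label{thm:klein}
Let $H\subset G$ be a Klein four-group. There are a closed manifold $F$ and a
faithful representation $N$ of $H$ such that stable pairs are not dense on any
closed $G$-manifold containing $G\times_H(F\times N)$ as an invariant open set.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $|G|\le2$ apply Theorem~\ref{thm:dense}. Any larger group has a subgroup $H$
that is cyclic of order at least $3$ or a Klein four-group. In the first case let
$F=S^1$ and let $N=\mathbb C$ be a faithful representation. In the second take
$F,N$ from Theorem~\ref{thm:klein}. Make $G\times_H(F\times S(\R\oplus N))$
connected by attaching free orbits of tubes away from the singular set. Now
Theorem~\ref{thm:rot}, with $K=H$, or Theorem~\ref{thm:klein} applies.
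\end{proof}

For groups of odd order we can decide the question for each action. We do not
attempt this for all groups of even order.

\begin{cor}
Let a group of odd order act effectively on a closed connected manifold. Stable
pairs are dense if and only if the singular set is finite.
\end{cor}

\begin{proof}
A finite singular set is covered by Theorem~\ref{thm:dense}. Otherwise the fixed
set of some nontrivial element has a component $F$ of positive dimension. Let $H$
be an isotropy group of least order on $F$. It is the isotropy group on a nonempty
open part of $F$, and $F$ is a component of $M^H$. The tangent representation of
$H$ is nontrivial, and every nontrivial irreducible real representation of a group
of odd order has complex type. If $\dim F\ge2$, apply Theorem~\ref{thm:rot} to a
small circle in this open part.

If $\dim F=1$, write $T_pM=(T_pM)^{G_p}\oplus N_p$ for $p\in F$. The summand $N_p$
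has an invariant complex structure, so $\dim N_p^H$ is even, hence zero. Thus
$G_p$ fixes $F$ near $p$. So the isotropy is constant along $F$, and
Theorem~\ref{thm:rot} applies to $C=F$.
\end{proof}

\section{Linear charts and spaces of broken trajectories}\label{sec:charts}

This section collects standard material in the equivariant form that we need. No
transversality is assumed.

\subsection{Perturbations and linear charts}

Our perturbations away from the critical points are those of \cite{Sm}.

\begin{lem}\label{lem:perturb}
Let $L$ be a regular level of $f$, and let $\psi$ be the end of an equivariant
isotopy of $L$ starting at the identity. One can change the invariant metric in a
thin collar of $L$ so that the flow across the collar is composed with $\psi$. The
change is small if the isotopy is small. It does not affect flow lines through
points that the isotopy fixes.
\end{lem}

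\begin{proof}
Use the flow to identify the collar with $L\times[0,1]$, with levels as slices.
Take the isotopy constant near both ends and regard it as a level preserving
diffeomorphism of the collar. Push $X/|Xf|$ forward and multiply by $|Xf|$. This
gives an invariant field $X'$ with $X'f=Xf$, equal to $X$ near the ends. Keep the
metric on $\ker df$, and declare $X'$ orthogonal to $\ker df$ with
$|X'|^2=-X'f$.
\end{proof}

The next lemma, see \cite{KM}, reduces questions about neighbourhoods to questions
about one-parameter families.

\begin{lem}\label{lem:curve}
Every sequence of pairs converging to $X_0$ has a subsequence of the form
$X_{s_n}$, where $s_n\to0$ and $X_s$ is a smooth family through $X_0$.
\end{lem}

\begin{proof}
Choose bump functions $\chi_n$ with disjoint supports and $\chi_n(1/n)=1$. Pass to
a subsequence whose differences $\delta_n$ from the limiting pair satisfy
$\|\chi_n\|_{C^n}\|\delta_n\|_{C^n}\le2^{-n}$. Add $\sum\chi_n(s)\delta_n$ to the
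limiting pair.
\end{proof}

We call a pair \emph{nonresonant} if $f$ is Morse, distinct $G$-orbits of critical
points have distinct values, and at each critical point $p$ the eigenspaces of
$DX(p)$ are irreducible under $G_p$, with rationally independent eigenvalues. Such
pairs are dense: invariant Morse functions are dense \cite{Wa}, and one can add
constants and invariant quadratic forms near the critical orbits. We write
$T_pM=E^s\oplus E^u$ for the stable and unstable subspaces.

\begin{lem}\label{lem:charts}
Let $X_s$ be a smooth family with $X_0$ nonresonant, and let $p$ be a critical
point of $X_0$. For every $r$ and for small $s$ there are $G_p$-equivariant local
diffeomorphisms $\phi_s$ from $T_pM$ to $M$, jointly of class $C^r$, with
$\phi_0(0)=p$ and $d\phi_0(0)=1$, which pull $X_s$ back to a linear field $A_s$
with the same eigenspaces as $A_0=DX_0(p)$.

Given $k$, for large $r$ the $k$-jet of $\phi_0$ along $E^s\cup E^u$ depends only
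on $X_0$.
\end{lem}

\begin{proof}
By irreducibility the eigenvalues do not split. So a smooth equivariant change of
coordinates makes the critical point and the eigenspaces independent of $s$. By
Sternberg's theorem with parameters \cite{IY}, a smooth deformation of a
hyperbolic germ without resonances is linearized, for any finite $r$, by a $C^r$
family of maps $\psi_s$. Normalize $d\psi_s(0)=1$. The equation
$d\psi_s(X_s)=A_s\psi_s$ is linear in $\psi_s$, so we may average over $G_p$ and
invert.

Two choices of $\phi_0$ differ by a map $1+e$ commuting with $e^{TA_0}$. As there
are no resonances, the $r$-jet of $e$ at $0$ vanishes. Let $a$ be the least
absolute value of an eigenvalue. Differentiating
$e=e^{-TA_0}\circ e\circ e^{TA_0}$ at most $k$ times at a point of $E^s$ gives the
bound $C\exp\bigl(((k+1)\|A_0\|-(r-k)a)T\bigr)$. For large $r$ this tends to zero
as $T\to\infty$. For $E^u$ reverse time.
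\end{proof}

From now on $r$ is large enough for the case $k=3$ of this lemma and for all uses
of Sard's theorem. Charts at points of one $G$-orbit are translates of each other.
We scale the norm on $T_pM$ so that the unit balls of $E^s$ and $E^u$ represent
small pieces of $W^s(p)$ and $W^u(p)$. The flow extends $\phi_s$ to a
neighbourhood of these balls.

\subsection{Matching equations}\label{sec:match}

Let $S^s_p\subset E^s$ and $S^u_p\subset E^u$ be the unit spheres. The \emph{entry
section} at $p$ is the germ of $S^s_p\times E^u$ along $S^s_p$, and the \emph{exit
section} is the germ of $E^s\times S^u_p$ along $S^u_p$. The orbit segments joining
them in a large time $T=1/t$ have the end points
\begin{equation}\label{eq:inout}
\In=\xi+e^{-A_s/t}\eta,\qquad \Out=e^{A_s/t}\xi+\eta,
\qquad(\xi,\eta)\in S^s_p\times S^u_p .
\end{equation}
These expressions extend smoothly to $t\le0$ by $\In=\xi$, $\Out=\eta$. The value
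$t=0$ represents breaking at $p$.

Let $\cM(p,q)$ be the space of unbroken trajectories from $p$ to $q$. For a small
interval $I\ni0$, let $\bM_I(p,q)$ consist of all $(s,\gamma)$ with $s\in I$ and
$\gamma$ a possibly broken trajectory of $X_s$ between the continuations of $p$
and $q$. We use the Hausdorff distance between the closures of the images. By the
usual compactness argument, which needs no transversality, $\bM_I(p,q)$ is proper
over $I$.

Let $\gamma=(\gamma_1,\dots,\gamma_\ell)$ be a trajectory of $X_0$ through
$p=p_0,\dots,p_\ell=q$. The flow along $\gamma_i$ defines a $C^r$ transition map
$\Pi_i$, depending on $s$, from the exit section at $p_{i-1}$ to the entry section
at $p_i$. As in the fibered product description of \cite{We}, a neighbourhood of
$(0,\gamma)$ is given in the variables
\begin{equation}\label{eq:var}
\bigl(s,\ \eta_0,\ (t_i,\xi_i,\eta_i)_{0<i<\ell},\ \xi_\ell\bigr)
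\end{equation}
by the conditions
\begin{equation}\label{eq:match}
t_i\ge0\quad(0<i<\ell),\qquad \Pi_i(\Out_{i-1})=\In_i\quad(1\le i\le\ell),
\end{equation}
where $\Out_0=\eta_0$ and $\In_\ell=\xi_\ell$.

We also need global coordinates. Embed $M$ equivariantly in a representation, and
fix a regular value between any two consecutive critical values of $f_0$. For each
critical orbit $P$ choose an invariant function $\tau_P$ on the family of levels
just above $P$. It is to equal the parameter $t$ near the stable manifolds of $P$,
and to be positive and $C^r$ off them. For sinks and sources take $\tau_P=1$. To
$(s,\gamma)$ assign $s$, the intersections of $\gamma$ with the chosen levels, and
the values of $\tau_P$ for all critical orbits with value strictly between $f(q)$
and $f(p)$. This is an embedding
\begin{equation}\label{eq:embed}
\bM_I(p,q)\hookrightarrow I\times\R^N
\end{equation}
with the following properties.

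\begin{rmk}\label{rmk:embed}
\begin{enumerate}
\item The group acts linearly on these coordinates. Concatenation juxtaposes them,
with one entry $\tau_P=0$ in between.
\item Near $(0,\gamma)$ the coordinates \eqref{eq:var} and \eqref{eq:embed} are
restrictions of $C^r$ functions of each other. Indeed, $t_i$ is one of the
$\tau_P$, and one passes between sections and levels by flowing for a bounded
time.
\end{enumerate}
\end{rmk}

\subsection{Normal holonomy}\label{sec:normal}

Suppose that $p$, $q$ and $\gamma\in\cM(p,q)$ all have isotropy $H$. Put $F=M^H$
and let $N_p$ be the invariant complement of $T_pF$. Near $\gamma$ the exit section
at $p$ has coordinates $(u,w)$. Here $w$ is the component in $N_p$, and $u$ is the
component in $T_pF$ with its unstable part rescaled to unit length. The group $H$
acts on $w$ only. With analogous coordinates on the entry section at $q$,
Hadamard's lemma gives
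\begin{equation}\label{eq:had}
\Pi(u,w)=\bigl(\Pi^F(u,w),\ g(u,w)\,w\bigr),
\end{equation}
where $g$ is an invertible matrix of class $C^{r-1}$ in $(s,u,w)$. The linear map
$g(u,0):N_p\to N_q$ is $H$-equivariant. Its value $g_\gamma$ at $\gamma$ is the
\emph{normal holonomy}. We write $\cM^F(p,q)$ for the space of trajectories in $F$.

\section{Stratification of the normal matching equations}\label{sec:model}

\subsection{Regular partitions}

We use Verdier's condition \cite{V} in finite differentiability, and include the
short proofs.

\begin{dfn}
Consider a partition of a locally closed subset of $\R^N$ into finitely many $C^3$
submanifolds, called strata. It is {\em regular at} a point $y_0$ of a stratum $Y$
if every other stratum $Y'$ with $y_0\in\overline{Y'}$ satisfies
$\dim Y'>\dim Y$ and, for some $C$,
\begin{equation}\label{eq:w}
\operatorname{dist}(v,T_xY')\le C|x-y|\,|v|
\quad\text{for $x\in Y'$, $y\in Y$ near $y_0$ and $v\in T_yY$.}
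\end{equation}
It is {\em regular} if it is regular at every point.
\end{dfn}

Regularity passes to products. It is also preserved by a $C^3$ map that has a $C^3$
left inverse on the set in question, since such a map is locally bi-Lipschitz on
the set and has Lipschitz derivative.

\begin{lem}\label{lem:pull}
Let $\Phi(s,z)$ be a $C^3$ map into the ambient space of a regular partition.
Suppose that $\Phi(0,\cdot)$ is transverse at $z_0$ to the stratum $Y$ through
$\Phi(0,z_0)$. Then near $(0,z_0)$ the preimages of the strata form a regular
partition, and $s$ is a submersion on each of them.
\end{lem}

\begin{proof}
By \eqref{eq:w} the tangent spaces of all strata at nearby points almost contain
$T_{\Phi(0,z_0)}Y$. So $\partial_z\Phi$ maps onto their normal spaces, with
uniformly bounded right inverses. Hence the preimages are submanifolds of the same
codimensions, submersive over $s$. Let $v$ be tangent to one of them at $y$, and
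let $x$ be a nearby point in the preimage of an adjacent stratum $Y'$. Then
$d\Phi_xv$ lies within $C|x-y||v|$ of $T_{\Phi(x)}Y'$. The right inverse corrects
$v$ to a tangent vector at $x$ by an amount of the same order.
\end{proof}

Let $A\subset I\times\R^N$ be a partitioned set. A \emph{rugose lift} on $A$ is a
vector field $V$ which is $C^1$ on each stratum and tangent to it, has $ds(V)=1$,
and satisfies, near each point of each stratum $Y$,
\begin{equation}\label{eq:rug}
|V(x)-V(y)|\le C|x-y|\qquad(x\in A,\ y\in Y).
\end{equation}

\begin{lem}\label{lem:rug}
Let $A$ be proper over $I$ and have a regular partition with $s$ submersive on
each stratum. A rugose lift on a closed union of strata $A'$ extends to $A$. The
flow of a rugose lift on $A$ gives homeomorphisms between the fibers of $s$.
\end{lem}

\begin{proof}
It suffices to extend $V$ to a stratum $Y'\not\subset A'$ of least dimension, for
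which $A'\cup Y'$ is closed. Cover $Y'$ by the balls of radius
$\frac12\operatorname{dist}(x,A')$ around its points $x$. To each ball assign the
vector $V(b)$, where $b\in A'$ has $|x-b|\le2\operatorname{dist}(x,A')$. Combine
these vectors by a partition of unity to a map $\tilde V$ on $Y'$. If
$A'=\emptyset$, take $\tilde V=\partial_s$. Let $V(x)$ be the point nearest to
$\tilde V(x)$ in the affine space $\{v\in T_xY'\mid ds(v)=1\}$.

Let $x\in Y'$ and $y\in Y\subset A'$ be near a given point of $Y$. The points $b$
contributing at $x$ satisfy $|b-y|\le6|x-y|$, so
$\tilde V(x)-V(y)=O(|x-y|)$. By \eqref{eq:w} some $v\in T_xY'$ is within
$O(|x-y|)$ of $V(y)$, and then so is $v/ds(v)$. This proves \eqref{eq:rug} for the
extension.

Consider a compact integral curve $y(s)$. By \eqref{eq:rug} and Gronwall's
inequality, the distance of any nearby integral curve from $y(s)$ changes by at
most a bounded factor, in both time directions. So an integral curve cannot reach
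another stratum in finite time, and by properness it exists over all of $I$. The
same estimate shows that the flow and its inverse are continuous.
\end{proof}

\subsection{The model}

Fix $m,n\ge0$ and splittings $\R^n=N_i^u\oplus N_i^s$ for $0\le i\le m$, where
$N_i^u$ is spanned by an initial segment of the standard basis and $N_i^s$ by the
rest. Let $\cE$ be the open set of tuples $\Lambda=(\Lambda_0,\dots,\Lambda_m)$ of
diagonal matrices with strictly decreasing entries, positive on $N_i^u$ and
negative on $N_i^s$. The variables of the model are
\[
\Lambda\in\cE,\qquad (t_i,a_i,b_i)\in\R\times N_i^s\times N_i^u\quad(0\le i\le m),
\qquad g_1,\dots,g_m\in GL_n(\R).
\]
At the left end we restrict either to $t_0=0$, $a_0=0$ (a \emph{closed end}) or to
$a_0\ne0$ (an \emph{open end}). At the right end we do the same with $t_m,b_m$. Put
$D_i=e^{\Lambda_i/t_i}$ for $t_i>0$, and define $\In_i=a_i+D_i^{-1}b_i$ and
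$\Out_i=D_ia_i+b_i$, extended to $t_i\le0$ as in \eqref{eq:inout}. The
\emph{model} is
\[
Z=\{\,t_i\ge0\ \text{ for all }i,\quad
\In_i=g_i\,\Out_{i-1}\ \text{ for }1\le i\le m\,\}.
\]

Let $B^+$ and $B^-$ be the groups of upper and lower triangular matrices. The
finitely many double cosets $B^-gB^+$ are the \emph{Bruhat cells}. The \emph{type}
of $b\in N_i^u$ is the largest index of a nonzero coordinate. The type of
$a\in N_i^s$ is the smallest such index. The zero vector has a type of its own. So
the types are the orbits of $B^+$ on $N_i^u$ and of $B^-$ on $N_i^s$. We partition
$Z$ according to the following data:
\begin{itemize}
\item the set of \emph{breaks}, that is, of indices $i$ with $t_i=0$;
\item the types of $a_i$ and $b_i$ at each break;
\item for consecutive breaks $i<j$ with $b_i=0$, the Bruhat cell of the product
$g_{ij}=g_jD_{j-1}g_{j-1}\cdots D_{i+1}g_{i+1}$.
\end{itemize}

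\begin{prp}\label{prp:model}
There is an open dense set $\cE^*\subset\cE$ over which this partition is regular.
\end{prp}

\begin{proof}
\emph{Step 1: coordinates on the strata.}
The stratum without breaks is an open part of $Z$, and a manifold with coordinates
$\Lambda,a_0,b_0,t_k,g_k$. On any other stratum $Y$ the breaks divide the variables
into blocks, which are independent for fixed $\Lambda$. Between consecutive breaks
$i<j$ we use $b_i$, $g_{ij}$ and $(t_k,g_k)_{i<k<j}$ as coordinates. If $b_i=0$,
the only condition is that $g_{ij}$ lies in a given cell. Otherwise $b_i$ has a
given type and $a_j=g_{ij}b_i$ lies in $N_j^s$ with a given type, which is a
submersive condition on $g_{ij}$. The block between an open left end and the first
break $j$ has coordinates $a_j$ and $(t_k,g_{k+1})_{k<j}$. The block between the
last break $i$ and an open right end has coordinates $b_i$ and $(t_k,g_k)_{k>i}$.
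So $Y$ is a smooth manifold, submersive over $\cE$. Denote its fibers by
$Y_\Lambda$.

\emph{Step 2: symmetries.}
The following local diffeomorphisms of the ambient space fix $\Lambda$ and preserve
$Z$ and each stratum. Variables that do not exist at an end are ignored.

(a) For $\beta\in B^+$ put $\beta'=D_i^{-1}\beta D_i$. As the entries of
$\Lambda_i$ decrease, $\beta'$ extends smoothly to $t_i\le0$, where it is the
diagonal part of $\beta$. Apply
\[
\In_i\mapsto\beta'\In_i,\qquad \Out_i\mapsto\beta\,\Out_i,\qquad
g_i\mapsto\beta'g_i,\qquad g_{i+1}\mapsto g_{i+1}\beta^{-1}.
\]
This is smooth, since the new $a_i$ and $b_i$ are components of the new $\In_i$
and $\Out_i$. Where $t_i>0$ it leaves $g_{i+1}D_ig_i$ unchanged. Where $t_i=0$ it
preserves types and cells. Near a point with $t_i>0$ we may allow any
$\beta\in GL_n(\R)$.

(b) Apply the same formulas with $\beta'\in B^-$ and $\beta=D_i\beta'D_i^{-1}$.

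(c) Shift the transition time by $c\in\R$, that is,
\[
t_i\mapsto t_i/(1+ct_i),\qquad b_i\mapsto e^{c\Lambda_i}b_i,\qquad
g_{i+1}\mapsto g_{i+1}e^{-c\Lambda_i}.
\]

(d) Near a point with $\Out_{i-1}\neq0$, replace $g_i$ by $g_i+E\pi$. Here $E$ is a
constant matrix and $\pi$ is the orthogonal projection to $\Out_{i-1}^\perp$. Near
such a point no cell involving $g_i$ is recorded.

We claim that the generators of these symmetries span the tangent spaces of
$Y_\Lambda$. It suffices to span each block by symmetries that leave the blocks to
its left unchanged at the given point. Consider the block between breaks $i<j$. The
symmetries (a) and (c) at the indices $i<k<j$ fix $b_i,g_{ij}$ and move
$(t_k,g_k)_{i<k<j}$ in all directions. At $i$ we may use (c), and (a) with
unipotent $\beta$, because then $\beta'=1$. At $j$ we may use (b). If $b_i=0$,
these act transitively on the cell of $g_{ij}$. If $b_i\ne0$, the unipotent
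matrices move the coordinates of $b_i$ before its last nonzero one freely, and (c)
rescales that last one. Next, (b) moves $a_j$ freely within its type. Finally, (d)
moves $g_{ij}$ in all directions that fix $g_{ij}b_i$. The end blocks are spanned
by the same symmetries (a), (b), (c). This proves the claim.

\emph{Step 3: generic regularity.}
All strata are definable in the real exponential field, which is o-minimal
\cite{Wi}; for the dimension theory see \cite{D}. Loi \cite{L} proved that for
definable submanifolds $Y\subset\overline{Y'}\setminus Y'$, condition \eqref{eq:w}
fails only on a definable subset of $Y$ of smaller dimension. We apply this to the
interior of $Y\cap\overline{Y'}$ in $Y$, and recall that the frontier of a
definable set has smaller dimension than the set. It follows that the points of $Y$
where the partition is not regular form a definable set $Y^{\rm bad}$ with
$\dim Y^{\rm bad}<\dim Y$.

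This set is invariant under the symmetries, so by Step~2 it meets each $Y_\Lambda$
in an open set. Hence its projection to $\cE$ has dimension less than $\dim\cE$.
Remove the closures of these finitely many projections to obtain $\cE^*$.
\end{proof}

\section{Construction of equivalences}\label{sec:equiv}

In this section the action is as in Theorem~\ref{thm:dense}. The nonisolated
singular points form a closed submanifold $F$, whose components may have different
dimensions. The isotropy group acts by $-1$ on its normal spaces. Isolated singular
points are critical. So every nonconstant trajectory is either \emph{fixed}, that
is, contained in $F$, or \emph{free}, that is, disjoint from the singular set.

For a nonresonant pair the normal eigenvalues at a critical point $p\in F$ are
simple. We identify $N_p$ with $\R^n$ by an eigenbasis, in decreasing order of the
eigenvalues. The types of the normal components then divide $W^u(p)\setminus F$ and
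$W^s(p)\setminus F$ into flow invariant submanifolds, which we call \emph{type
strata}. For $p\notin F$ the only type strata are $W^u(p)\setminus\{p\}$ and
$W^s(p)\setminus\{p\}$.

\begin{dfn}\label{dfn:generic}
A nonresonant pair is {\em generic} if it satisfies the following.
\begin{enumerate}
\item For all critical points $p_0,\dots,p_m$ in one component of $F$ with
decreasing values, the tuple of normal eigenvalues lies in the set $\cE^*$ of
Proposition~\ref{prp:model}, for each choice of ends.
\item Unstable and stable type strata meet transversely.
\item The flow on $F$ is Morse--Smale, and on each $\cM^F(p,q)$ the map
$\gamma\mapsto g_\gamma$ is transverse to all Bruhat cells.
\end{enumerate}
\end{dfn}

By Lemma~\ref{lem:charts} these conditions do not depend on the linear charts.

\begin{lem}\label{lem:generic}
Generic pairs are dense.
\end{lem}

\begin{proof}
The eigenvalues at distinct critical orbits can be varied independently, so
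nonresonant pairs satisfying (i) are dense. For (ii) and (iii) we use
Lemma~\ref{lem:perturb}. Cover a regular level $L$ by translates of finitely many
slice charts $(u,w)$, where $w$ is normal to $F$ and is absent in charts away from
$F$. In each chart consider the maps
\[
(u,w)\mapsto(u+\chi\mu_1,\ w+\chi\mu_2w),
\]
extended equivariantly. Here $\mu_1$ is a small vector, $\mu_2$ a small matrix, and
the $\chi$ are invariant cutoff functions such that the sets $\{\chi>0\}$ cover
$L$. Let $\psi_\mu$ be the composition of all these maps. At a free point $z$ the
map $\mu\mapsto\psi_\mu(z)$ is a submersion to $L$. At $z\in L\cap F$ the value
$\psi_\mu(z)\in L\cap F$ and the normal derivative of $\psi_\mu$ are jointly
submersive in $\mu$. By Sard's theorem, (ii) and (iii) hold for almost all $\mu$
whenever $L$ separates $p$ from $q$. Use independent parameters on all the chosen
levels and apply Fubini's theorem.
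\end{proof}

Now let $X_s$ be a smooth family with $X_0$ generic. We label a fixed trajectory by
the Bruhat cell of its normal holonomy, and a free trajectory by the two type
strata that contain it. We partition $\bM_I(p,q)$ by the sequence of breaking
points and the labels of the unbroken pieces, and separate parts of different
dimension. These partitions are respected by $G$ and by concatenation.

\begin{prp}\label{prp:regular}
For small $I$ this partition is regular in the embedding \eqref{eq:embed}, and $s$
is a submersion on each stratum.
\end{prp}

\begin{proof}
By properness it suffices to work near a point $(0,\gamma)$. By
Remark~\ref{rmk:embed}~(ii) we may use the variables \eqref{eq:var}. A \emph{run}
is a maximal string of consecutive points $p_i\in F$ joined by fixed pieces of
$\gamma$. It may consist of one point. To each run we associate a model $Z$. Its
end is closed if it is an end of $\gamma$, and open if a free piece is attached
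there.

We define a map $\Phi$ of the variables \eqref{eq:var} with the following
components.
\begin{itemize}
\item For each free piece, the difference of the two sides of its matching
equation, in local coordinates.
\item For each fixed piece, the $u$-component of that difference, in the
coordinates of Section~\ref{sec:normal}.
\item For each breaking point $p_i\notin F$, the variable $t_i$.
\item For each run, a point in the ambient space of its model. It consists of the
normal eigenvalues of $X_s$, the $t_i$, the normal components $a_i,b_i$ of
$\xi_i,\eta_i$, and the matrices $g_i$ of \eqref{eq:had} evaluated at
$\Out_{i-1}$.
\end{itemize}
By \eqref{eq:had} the solution set of \eqref{eq:match} is
$\Phi^{-1}\bigl(\{0\}\times\prod[0,\infty)\times\prod Z\bigr)$. By
Definition~\ref{dfn:generic}~(i) the product partition of the target is regular
near $\Phi(0,\gamma)$.

Its pullback is our partition. Indeed, an unbroken piece from $p_i$ to $p_j$ of a
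nearby trajectory is fixed exactly if $p_i,p_j$ belong to one run and $b_i=0$. In
that case all $g_k$ along it are evaluated at $w=0$, and $g_{ij}$ is its normal
holonomy. If the piece is free, its label is given by the types of $b_i$ and $a_j$
at those of its ends that lie in $F$.

By Lemma~\ref{lem:pull} it remains to check that, for $s=0$, the map $\Phi$ is
transverse to the stratum through $\Phi(0,\gamma)$. This stratum puts no condition
on the eigenvalues. The conditions $t_i=0$ are coordinate equations. Once they are
imposed, the others split into one group for each $\gamma_i$, involving only
$(\eta_{i-1},\xi_i)$. For a free piece they say that $\eta_{i-1}$ and $\xi_i$ lie
in given type strata and that $\Pi_i(\eta_{i-1})=\xi_i$. They are transverse by
Definition~\ref{dfn:generic}~(ii). For a fixed piece they say first that
$b_{i-1}=a_i=0$, then that the matching equation holds in $F$, and finally that the
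normal holonomy lies in a given cell. They are transverse by
Definition~\ref{dfn:generic}~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
By Lemmas~\ref{lem:generic} and \ref{lem:curve} it suffices to show that $X_s$ is
equivalent to $X_0$ for small $s$, in every smooth family with $X_0$ generic.

We construct rugose lifts $V_{pq}$ on $\bM_I(p,q)$ which are equivariant and
compatible with concatenation, by induction on the number of chosen levels between
$p$ and $q$. The broken trajectories form a finite union of faces
$\bM_I(p,o)\times_I\bM_I(o,q)$, each a closed union of strata. On such a face take
$(V_{po},V_{oq})$. This is a rugose lift by Remark~\ref{rmk:embed}~(i), and by
induction these lifts agree on overlaps. Near any point only the faces containing
that point occur, so they define a rugose lift on the union. Extend it by
Proposition~\ref{prp:regular} and Lemma~\ref{lem:rug}. Then average the collection
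of extensions over $G$, which changes nothing on the faces.

For $s\in I$ the flows give equivariant homeomorphisms $h_{pq}$ from the trajectory
spaces of $X_0$ to those of $X_s$. They commute with concatenation and preserve
unbroken trajectories. Choose an increasing homeomorphism $\kappa$ of $\R$ that
takes the critical values of $f_0$ to the corresponding ones of $f_s$. For a point
$z$ in the closure of a possibly broken trajectory $\gamma$ from $p$ to $q$, let
$h(z)$ be the unique point in the closure of $h_{pq}(\gamma)$ with
\[
f_s(h(z))=\kappa(f_0(z)).
\]
By compatibility with concatenation this does not depend on $\gamma$. The map $h$
is an equivariant bijection taking oriented orbits to oriented orbits.

If $z_n\to z$, a subsequence of trajectories through the $z_n$ converges to a
possibly broken trajectory through $z$. Their images under $h_{pq}$ converge as
well. So every limit point of $h(z_n)$ along this subsequence satisfies the
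conditions defining $h(z)$. Thus $h$ is continuous, and it is a homeomorphism
since $M$ is compact.
\end{proof}

\section{Construction of moduli}\label{sec:moduli}

In both constructions we only need to control equivalences close to the identity,
for the following reason.

\begin{lem}\label{lem:near}
In an uncountable set of mutually equivalent pairs, one can find two distinct pairs
related by an equivalence $h$ with $h$ and $h^{-1}$ arbitrarily $C^0$-close to the
identity. The same holds for equivalences that need not be equivariant.
\end{lem}

\begin{proof}
Choose equivalences $h_\theta$ from the given pairs to one of them. The
homeomorphism group of $M$ is second countable. So for any neighbourhood $U$ of the
identity, two of the $h_\theta$ lie in the same left translate of $U$. Then
$h_{\theta'}^{-1}h_\theta\in U^{-1}U$.
\end{proof}

\subsection{Rotation around a cycle of connections}

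\begin{proof}[Proof of Theorem~\ref{thm:rot}]
The group $K/H$ acts freely on $C$. So for a suitable angle $\varphi$ it acts by
rotations of order $d=[K:H]$. Write normal vectors to $C$ as $(w_0,w)$, where $w_0$
is tangent to $F=M^H$ and $w$ is normal to $F$. On a tubular neighbourhood take an
invariant connection metric and
\[
f=(1+\tfrac12|w|^2)\cos d\varphi-|w_0|^2 ,
\]
and extend both to a pair on $M$. All pairs in a small neighbourhood $\mathcal U$
of this pair have the following structure. There are critical points
$p_1,\dots,p_d$ that are sources in $F$, with normal eigenvalues in
$(-\frac54,-\frac34)$. There are critical points $q_1,\dots,q_d\in F$ with
one-dimensional stable manifolds. These manifolds lie in $F$, and their branches
$\gamma_{2i-1},\gamma_{2i}$ come from $p_i,p_{i+1}$, where $p_{d+1}=p_1$.

Suppose that $\mathcal U$ contains a stable pair. Then it contains a nonresonant
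one, $X$. Let $V$ be the given summand, with character $\chi+\bar\chi$. At each of
these critical points $o$, let $V_o\subset N_o$ be the eigenspace isomorphic to $V$
that has the largest eigenvalue. For one of the connections $\gamma$, from $p$ to
$q$, let $c_\gamma:V_p\to V_q$ be the corresponding block of $g_\gamma$. After a
small perturbation by Lemma~\ref{lem:perturb}, all $c_\gamma$ are nonzero. By
Schur's lemma $O_\gamma=c_\gamma/\|c_\gamma\|$ is then an isometry.

For $\xi\in S^s_p$ and $\eta\in S^u_q$, write $\xi\to_\gamma\eta$ if some sequence
of orbits contains points converging to $\xi$, points converging to a point of
$\gamma$, and points converging to $\eta$. The two spheres are the orbit spaces of
$W^s(p)\setminus\{p\}$ and $W^u(q)\setminus\{q\}$, so equivalences respect this
relation. It has two properties.

(1) \emph{If $\xi\to_\gamma\eta$ and the components $\xi'\in V_p$, $\eta'\in V_q$
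are nonzero, then $\eta'$ is a positive multiple of $O_\gamma\xi'$.}
Let $\lambda$ be the eigenvalue on $V_p$. The orbits leave $p$ with normal
components $w_n=e^{T_nA}\xi_n$, where $T_n\to\infty$ and $\xi_n\to\xi$. The bounds
on the eigenvalues give $|w_n|^2=o(e^{\lambda T_n})$. By \eqref{eq:had} and the
equivariance of $g(u,0)$, the orbits enter at $q$ with $V_q$-component
$e^{\lambda T_n}(c_\gamma\xi'+o(1))$. The passage at $q$ multiplies this by a
positive number.

(2) \emph{If $\xi\in V_p$ is a unit vector, then $\xi\to_\gamma O_\gamma\xi$.}
Displace the entry point of $\gamma$ at $q$ by the normal vector
$e^{\lambda T}g_\gamma\xi$, and let $T\to\infty$. This vector lies in the
$V$-isotypic part of $N_q$, where $V_q$ is expanded most strongly. So the exit
points at $q$ tend to $O_\gamma\xi$. Going backwards, the orbit crosses the exit
section at $p$ with normal component $e^{\lambda T}\xi+O(e^{2\lambda T})$. A time
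$T$ earlier it is at $\xi+o(1)$.

The composition
\[
O=O_{\gamma_{2d}}^{-1}O_{\gamma_{2d-1}}\cdots O_{\gamma_2}^{-1}O_{\gamma_1}
\]
is an $H$-equivariant isometry of $V_{p_1}$, hence a complex number of modulus $1$.
Let $X'$ be a nearby pair that agrees with $X$ along $F$ and near the critical
points, and let $h$ be an equivalence from $X$ to $X'$ close to the identity. It
fixes the critical points and connections of the cycle. Apply the map induced by
$h$ on $S^s_p$ or $S^u_q$ to a unit vector in $V_o$, project to $V_o$, and
normalize. This defines self-maps $\bar h_o$ of the unit spheres of the $V_o$ that
move points by less than $\frac12$. Property (2) for $X$ and property (1) for $X'$
give $\bar h_qO_\gamma=O'_\gamma\bar h_p$. Hence
$\bar h_{p_1}O^n=(O')^n\bar h_{p_1}$, and so $|O^n-(O')^n|<1$, for all $n$. This
forces $O=O'$.

By Lemma~\ref{lem:near} we reach a contradiction once we show that $O$ can be
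varied. Let $e_\chi$ be the central idempotent of $\chi$ and put
$J=i(e_\chi-e_{\bar\chi})\in\R[H]$. This element commutes with all $H$-equivariant
maps and acts on $V$ as the complex structure. Use Lemma~\ref{lem:perturb} to
insert the normal rotation $e^{\theta J}$ along $\gamma_1$. By equivariance this
inserts $e^{\theta\sigma J\sigma^{-1}}$ along $\sigma\gamma_1$ for
$\sigma\in K/H$. These are the connections with odd index. On $V$ the element
$\sigma J\sigma^{-1}$ acts as $J$, $0$ or $-J$. In the last case $\sigma$ would
exchange $\chi$ and $\bar\chi$, which is impossible for an element of odd order. So
$O$ is multiplied by $e^{d'\theta J}$ with $1\le d'\le d$.
\end{proof}

\subsection{Affine ratios along a chain of three connections}

This subsection proves Theorem~\ref{thm:klein}. Let $H$ act on
$N=\R^2\oplus\R^4\oplus\R^8\ni(x,y,z)$ by its three nontrivial characters, one on
each summand. Write $z=(z^+,z^-)\in\R^4\oplus\R^4$, and use the same superscripts
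for maps with values in $\R^8$. Let $\cJ$ be the group of maps
\[
(x,y,z)\mapsto\bigl(g^xx,\ g^yy,\ g^zz+Q(x,y)\bigr)
\]
with $g^x,g^y,g^z$ invertible and $Q$ bilinear. It has dimension $148$, and we
write its elements as $j=(g^x,g^y,g^z,Q)$. An equivariant germ of a diffeomorphism
of $N$ has a \emph{symbol} in $\cJ$, formed by its linear part and the quadratic
part of its $z$-component.

A transition map has a symbol at each point of the fixed set, obtained by freezing
$u$ in the coordinates of Section~\ref{sec:normal}. Invariant functions have no
linear terms in $w$. Hence symbols multiply under composition, and a passage of
duration $T_i$ near a critical point with normal linearization $\Lambda_i$ has the
linear symbol $D_i=e^{T_i\Lambda_i}$.

For $\rho=(\rho_1<\dots<\rho_4)$ define a bilinear map $\R^2\times\R^4\to\R^4$ by
\[
R_\rho(x,y)=\bigl((x^{(2)}-\rho_ax^{(1)})\,y^{(a)}\bigr)_{a=1,\dots,4}.
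\]
Put $\rho^0=(0,1,3,8)$. A bilinear map close to $R_{\rho^0}$ has exactly four zeros
in $\R P^1\times\R P^3$. The slopes $x^{(2)}/x^{(1)}$ of these zeros are distinct,
and we call them its \emph{roots}. For a triple $\iota=(a<b<c)$ let
$\Theta_\iota(\rho)=(\rho_b-\rho_a)/(\rho_c-\rho_b)$. The four ratios are distinct
at $\rho^0$. Fix a small neighbourhood $\Omega$ of $\rho^0$ on which their ranges
have disjoint closures.

\medskip\noindent\emph{The initial pair.}
Let $F=(S^{149})^3$ carry the sum of the three height functions. For $0\le i\le3$
let $p_i$ be the critical point with the first $i$ coordinates at the minimum and
the others at the maximum. This flow is Morse--Smale, and
$\cM^F(p_{i-1},p_i)\cong S^{148}$. Extend it to a pair on $M$, adding a diagonal
quadratic form on the fibers $N$. Choose this form so that $x,y$ are unstable and
$z$ is stable at $p_0$, the opposite holds at $p_3$, and the normal eigenvalues at
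the other two points are as follows.
\[
\begin{array}{c|cccc}
 & x & y & z^+ & z^-\\ \hline
p_1 & 2,\,1 & 4,\,3,\,2,\,1 & 100 & -100\\
p_2 & 1,\,2 & 3,\,6,\,9,\,12 & 100 & -100
\end{array}
\]
Perturb slightly to a nonresonant pair, and use eigenbases at each $p_i$.

Let $j_i=(g_i^x,g_i^y,g_i^z,Q_i)$ be the symbol of the transition map from
$p_{i-1}$ to $p_i$, and put
\[
R_1=Q_1\bigl((g_1^x)^{-1}\,\cdot\,,(g_1^y)^{-1}\,\cdot\,\bigr),\qquad
R_3=(g_3^z)^{-1}Q_3 .
\]
By Lemma~\ref{lem:perturb} we can prescribe $j_i$ on a closed disc
$\Delta_i\subset\cM^F(p_{i-1},p_i)$ as any smooth map to the identity component of
$\cJ$, without changing the flow on $F$. To do so, contract the required correction
to the identity in $\cJ$ and cut off the resulting fiberwise vector field. Write
$j(\rho)=(1,1,1,(0,R_\rho))$, and arrange the following.

\begin{enumerate}
\item[(A)] The maps $j_2$ and $j_3$ embed $\Delta_2$ and $\Delta_3$ onto small
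neighbourhoods of $1$ and $j(\rho^0)$. The interior of $j_3(\Delta_3)$ contains
$j(\Omega')$, where $\Omega'\subset\Omega$ is a compact neighbourhood of $\rho^0$.
\item[(B)] The maps $R_1^+$ on $\Delta_1$ and $R_3^-$ on $\Delta_3$ are close to
$R_{\rho^0}$, with roots in $\Omega$. Through these roots we regard each
$\Theta_\iota$ as a function on $\Delta_1$ and on $\Delta_3$.
\item[(C)] For each triple $\iota$ the interior of $\Delta_1$ contains a compact
connected set $K_\iota$ such that $\Theta_\iota(\Omega')$ lies in the interior of
$\Theta_\iota(K_\iota)$, whereas
$\Theta_{\iota'}(K_\iota)\cap\Theta_{\iota'}(\Omega')=\emptyset$ for
$\iota'\ne\iota$.
\item[(D)] The set $K_{123}$ contains a closed disc $\Delta'$ of full dimension
such that $\mathfrak m=\max_{\Delta'}\Theta_{123}$ equals
$\Theta_{123}(\rho^0)=\frac12$ and is not attained on $\partial\Delta'$.
\end{enumerate}
To obtain (C) and (D), take $j_1=(1,1,1,(R_\rho,0))$ with $\rho$ a function on
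$\Delta_1$. On $K_\iota$ let $\rho$ vary near the configuration obtained from
$\rho^0$ by slightly moving the root not in $\iota$. This move changes the other
three ratios, so it suffices to choose $\Omega'$ small.

Call the resulting pair $X_0$, and suppose that it is a limit of stable pairs. By
Lemmas~\ref{lem:curve} and \ref{lem:charts} there is then a stable pair, with $C^r$
linear charts, whose symbols are as $C^1$-close as we wish to the prescribed ones.
It satisfies (A)--(D), except that $\mathfrak m$ is only close to $\frac12$.

Small changes of $j_1$ make $\mathfrak m$ run through an interval. For each of
these values we make one more small change, on a level between $p_2$ and $p_3$, by
the map $(x,y,z)\mapsto(x,y,z+E(x,y))$ near $F$, with $E$ constant and bilinear.
For $\gamma\in\cM^F(p_0,p_3)$ let $Q_\gamma$ be the bilinear part of its symbol. It
depends on $E$ by an affine isomorphism. By Sard's theorem we can choose $E$ so
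that
\begin{equation}\label{eq:reg}
0\text{ is a regular value of }Q_\gamma(x,y)\text{ on }
\cM^F(p_0,p_3)\times S^1\times S^3 .
\end{equation}
All these pairs are equivalent and have the same flow on $F$. By
Lemma~\ref{lem:near}, two of them, $X$ and $X'$, with
$\mathfrak m\ne\mathfrak m'$, are related by an equivalence $h$ as close to the
identity as we wish. We will show that $\mathfrak m=\mathfrak m'$.

\medskip\noindent\emph{Counting branches.}
Let $\nu(\gamma)$ be the number of zeros of $Q_\gamma$ in $\R P^1\times\R P^3$.
Primes refer to $X'$.

\begin{lem}\label{lem:nu}
If $\nu(\gamma)$ and $\nu'(h\gamma)$ are finite, they are equal.
\end{lem}

\begin{proof}
The flow on $F$ is Morse--Smale, so we can solve the tangential part of the
equation for trajectories from $p_0$ to $p_3$ near $\gamma$. This leaves variables
$(\tilde\gamma,x,y)$, with $\tilde\gamma\in\cM^F(p_0,p_3)$, and the equation
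$z(\tilde\gamma,x,y)=0$ on the entry section at $p_3$. By equivariance $z$ vanishes
if $x=0$ or $y=0$. The solutions with trivial isotropy are those with $x,y\ne0$.

In polar coordinates for $x$ and $y$, the quotient $z/(|x||y|)$ extends
differentiably to $|x|,|y|\ge0$, and it equals $Q_{\tilde\gamma}$ at the corner. By
\eqref{eq:reg} its zero set is a manifold with corners. This manifold maps properly
to a neighbourhood of $\gamma$ in $\cM(p_0,p_3)$, its interior is the set of free
trajectories, and exactly $4\nu(\gamma)$ of its points lie over $\gamma$. So
$4\nu(\gamma)$ is the least number $e$ such that $\gamma$ has arbitrarily small
neighbourhoods whose free part has $e$ components. Equivalences preserve this
number.
\end{proof}

The next two lemmas hold for both $X$ and $X'$. They concern fixed trajectories
close to a broken one in $\Delta_1\times\Delta_2\times\Delta_3$. Such a trajectory
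has a symbol $j_3D_2j_2D_1j_1$, where $j_i$ is now evaluated on its $i$-th leg.
Transport $(x,y)$ linearly along it. Denote the values at the entry of $p_1$, the
exit of $p_1$ and the exit of $p_2$ by $(x_1,y_1)$, $(x_2,y_2)$ and $(x_3,y_3)$.
Then $Q_\gamma(x,y)=0$ is equivalent to
\begin{equation}\label{eq:Q}
g_2^zD_1R_1(x_1,y_1)+Q_2(x_2,y_2)+D_2^{-1}R_3(x_3,y_3)=0 .
\end{equation}
The passages at $p_1$ and $p_2$ multiply the slope of $x$ by $\ep_1$ and
$\ep_2^{-1}$. Here $\ep_i=e^{-\delta_iT_i}$ with $\delta_i$ close to $1$.

\begin{lem}\label{lem:nec}
Let $\gamma^n\in\cM^F(p_0,p_3)$ converge to
$(\gamma_1,\gamma_2,\gamma_3)\in\Delta_1\times\Delta_2\times\Delta_3$. Then
$\nu(\gamma^n)\le4$ for large $n$. If $\nu(\gamma^n)\ge3$ for all large $n$, then
$\Theta_\iota(\gamma_1)=\Theta_\iota(\gamma_3)$ for some $\iota$.
\end{lem}

\begin{proof}
By the choice of eigenvalues, the terms $D_1R_1^-$, $Q_2$ and $D_2^{-1}R_3^+$ in
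\eqref{eq:Q} stay bounded as bilinear maps of $(x_2,y_2)$. The two remaining terms
take values in $g_2^z(\R^4\oplus0)$ and $0\oplus\R^4$. These subspaces are
complementary, since $g_2^z$ is close to $1$. So \eqref{eq:Q} splits into
\[
(R_1^++E_1)(x_1,y_1)=0,\qquad (R_3^-+E_3)(x_3,y_3)=0 ,
\]
with bilinear maps $E_1,E_3$. These tend to zero as $T_1,T_2\to\infty$, again
because $100$ dominates the rates of $x$ and $y$. Hence $Q_{\gamma^n}$ has at most
four zeros, and distinct zeros give distinct roots of both equations.

Write $g_2^x=(k_{ab})$, which is close to $1$. If $x_1$ has slope $\varrho$, then
$x_3$ has slope
\[
\frac{k_{21}}{\ep_2k_{11}}+\frac{\ep_1\det g_2^x}{\ep_2k_{11}^2}\cdot
\frac{\varrho}{1+\ep_1\varrho\,k_{12}/k_{11}} .
\]
This is an increasing affine function of $\varrho+o(1)$. So three zeros give
$\Theta_\iota(\gamma_1)=\Theta_{\iota'}(\gamma_3)$ in the limit, for some triples
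$\iota,\iota'$. By the choice of $\Omega$ we have $\iota=\iota'$.
\end{proof}

Put $\gamma_2^0=j_2^{-1}(1)\in\Delta_2$, and
$\gamma_3(\rho)=j_3^{-1}(j(\rho))\in\Delta_3$ for $\rho\in\Omega'$.

\begin{lem}\label{lem:suff}
Let $\gamma_1\in K_\iota$ and $\rho\in\Omega'$ satisfy
$\Theta_\iota(\gamma_1)=\Theta_\iota(\rho)$. Then
$(\gamma_1,\gamma_2^0,\gamma_3(\rho))$ is a limit of trajectories
$\gamma^n\in\cM^F(p_0,p_3)$ with $\nu(\gamma^n)\ge3$.
\end{lem}

\begin{proof}
Some map $\varrho\mapsto\alpha\varrho+\beta$ with $\alpha>0$ takes the roots of
$\gamma_1$ indexed by $\iota$ to the corresponding $\rho_a$. Let
$T_1,T_2\to\infty$ with $\ep_1=\alpha\ep_2$, so that $T_2/T_1$ is close to $1$.

Given a symbol $j_1$ near $j_1(\gamma_1)$, we first define symbols $j_2^*,j_3^*$
for which \eqref{eq:Q} has three solutions. Normalize the four zeros
$(x_{1,a},y_{1,a})$ of $R_1^+$ by $x_{1,a}^{(1)}=y_{1,a}^{(a)}=1$. The matrix with
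columns $y_{1,a}$ is close to $1$. Factor it as $\mathsf L\mathsf U$, with
$\mathsf L$ lower unipotent and $\mathsf U$ upper triangular, and put
\[
j_2^*=\left(\begin{pmatrix}1&0\\ \beta\ep_2&1\end{pmatrix},\
D_1\mathsf L^{-1}D_1^{-1},\ 1,\ 0\right).
\]
The $y$-eigenvalues at $p_1$ decrease, so $j_2^*\to1$. With this symbol slopes are
transported by $\varrho\mapsto\alpha\varrho+\beta$, and $y_{3,a}$ is the $a$-th
column of $D_2D_1\mathsf U$. The growth rates of $D_2D_1$ on $y$ increase with the
index. So the direction of $y_{3,a}$ tends to the $a$-th coordinate axis.

Put $j_3^*=(1,1,1,(0,R_\rho+E))$, where $E$ is the bilinear map of least Euclidean
norm such that
\[
(R_\rho+E)(x_{3,a},y_{3,a})=-D_2D_1R_1^-(x_{1,a},y_{1,a})\qquad(a\in\iota).
\]
Then \eqref{eq:Q} holds for these three values of $a$. After division by
$|x_{3,a}||y_{3,a}|$, the tensors $x_{3,a}\otimes y_{3,a}$ are uniformly
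independent and the right hand sides tend to zero. If also $j_1\to j_1(\gamma_1)$,
the values of $R_\rho$ on these normalized tensors tend to zero. Hence
$j_3^*\to j(\rho)$. Both $j_2^*$ and $j_3^*$ depend continuously on $j_1$.

Now apply the implicit function theorem to the matching equations in $F$. For
$(\gamma_2,\gamma_3)\in\Delta_2\times\Delta_3$ it gives a fixed trajectory near
$(\gamma_1,\gamma_2,\gamma_3)$ with transition times $T_1,T_2$. The symbols
$\tilde j_i$ of its legs are continuous in $(\gamma_2,\gamma_3)$ and converge
uniformly to $j_i(\gamma_i)$. We need
\[
(\tilde j_2,\tilde j_3)=\bigl(j_2^*(\tilde j_1),\ j_3^*(\tilde j_1)\bigr).
\]
By (A) the left hand side converges uniformly to an embedding of
$\Delta_2\times\Delta_3$. The right hand side converges uniformly to the interior
point $(1,j(\rho))$ of its image. Brouwer's degree provides solutions, and they
converge to $(\gamma_2^0,\gamma_3(\rho))$.
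\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:klein}]
For $\rho\in\Omega'$ let $\bar\rho$ be the roots of $h\gamma_3(\rho)$ with respect
to $X'$. The map $\rho\mapsto\bar\rho$ is continuous and close to the identity.
Apply $h$ to the trajectories of Lemma~\ref{lem:suff}. By Lemmas~\ref{lem:nu} and
\ref{lem:nec}, one of the four ratios takes the same value at $h\gamma_1$ and at
$\bar\rho$. By (C), and since $h$ is close to the identity, it is the ratio with
index $\iota$. Thus
\begin{equation}\label{eq:rel}
\gamma_1\in K_\iota,\quad\Theta_\iota(\gamma_1)=\Theta_\iota(\rho)
\qquad\Longrightarrow\qquad\Theta'_\iota(h\gamma_1)=\Theta_\iota(\bar\rho).
\end{equation}
By (C) such a $\gamma_1$ exists for every $\rho\in\Omega'$. So
$\Theta_\iota(\bar\rho)$ is a function of $\Theta_\iota(\rho)$ alone, for each
$\iota$.

Put $v=\Theta_{123}$ and $w=1/\Theta_{234}$, so that $\Theta_{124}=v/(1+w)$ and
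$\Theta_{134}=(1+v)/w$. Work on a fixed small rectangle around the values of
$(v,w)$ at $\rho^0$. There $\bar v$ depends only on $v$ and $\bar w$ only on $w$.
Moreover $\log\bar v-\log(1+\bar w)$ depends only on $\log v-\log(1+w)$. So the
change of $\log\bar v$ under a small translation of $\log v$ is independent of $v$.
By continuity $\bar v=Cv^\kappa$. In the same way $\Theta_{134}$ gives
$1+\bar v=C'(1+v)^{\kappa'}$. Here $\kappa\ne0$, since $\bar v$ is close to $v$.
Differentiating both formulas and then taking logarithmic derivatives, we find
\[
\frac{\kappa-1}{v}=\frac{\kappa'-1}{1+v}.
\]
So $\kappa=\kappa'=1$, and then $C=C'=1$. Hence $\bar v=v$ on a fixed interval
around $\frac12$, which contains $\mathfrak m$.

Let $\gamma_1\in\Delta'$ be a point with $\Theta_{123}(\gamma_1)=\mathfrak m$. By
(D) it has a definite distance from $\partial\Delta'$, so $h\gamma_1\in\Delta'$.
By \eqref{eq:rel} we have $\Theta'_{123}(h\gamma_1)=\mathfrak m$, and thus
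$\mathfrak m'\ge\mathfrak m$. The same argument for $h^{-1}$ gives
$\mathfrak m\ge\mathfrak m'$. This contradicts the choice of $X$ and $X'$. So $X_0$
is not a limit of stable pairs.
\end{proof}

\end{document}
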